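\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\cRp}{\overline{\mathbb{R}^n_+}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\AT}{A^{\mathrm T}}
\newcommand{\cG}[1]{\overline{\Gamma_{#1}^+}}
\allowdisplaybreaks

\begin{document}

\title[Liouville theorem and the sign of the boundary curvature]{Liouville theorem for the $k$-curvature equation in half space: the degenerate case and the sign of the boundary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformal metrics on the half space with constant curvature $\sigma_k=\kappa\ge0$ and constant boundary curvature $\B_k=c_0$, where $2\le k\le n$. With no assumption at infinity, we classify all admissible solutions when $c_0\ge0$ or $\kappa=0$. In the remaining case $\kappa>0$, $c_0<0$ we show that the Liouville theorem is false: it fails for all $c_0$ in an open set accumulating at $0$.
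\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$ with umbilic boundary. We write
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big)
\]
for its Schouten tensor, regarded as an endomorphism, and $\AT_g$ for the tangential part of $A_g$ on $\pa M$. The mean curvature $h_g$ is normalized to be $1$ for the Euclidean unit ball. Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues, and let $\Gamma_k^+$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$.

S. Chen \cite{Chen} attached to $\sigma_k(A_g)$ the boundary curvature
\begin{equation}\label{Bk}
\B_k^g=\sum_{s=0}^{k-1}\frac{(n-1-s)!}{(n-k)!\,(2k-2s-1)!!}\,\sigma_s(\AT_g)\,h_g^{2k-2s-1}.
\end{equation}
On locally conformally flat manifolds the pair $(\sigma_k,\B_k)$ is variational, and for $n=2k$ it gives the two integrands of the Chern--Gauss--Bonnet formula. Formula \eqref{Bk} makes sense for every $k\le n$.

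The model for the problem of making both curvatures constant is
\begin{equation}\label{main}
\begin{cases}
\sigma_k(A_{g_u})=\kappa,\quad A_{g_u}\in\cG{k} & \text{in }\cRp,\\
\B_k^{g_u}=c_0 & \text{on }\pa\Rp .
\end{cases}
\end{equation}
Here $\Rp=\{x_n>0\}$, $g_u=u^{\frac4{n-2}}|dx|^2$, and $\kappa\ge0$ and $c_0\in\R$ are constants. A solution always means a positive function $u\in C^2(\cRp)$. If $\kappa>0$, the cone condition is the same as $A_{g_u}\in\Gamma_k^+$.

For $\kappa>0$ and $c_0>0$, Wei \cite{Wei} proved that $g_u$ is a spherical metric, provided that $|x|^{n-2}u(x)$ has a limit at infinity. Chu--Li--Li \cite{CLL} removed this hypothesis for $k\le n/2$. It is natural to ask whether the classification holds for all $\kappa\ge0$ and all $c_0\in\R$. We answer this question. The classification holds whenever $c_0\ge0$ or $\kappa=0$.

\begin{thm}\label{thm1}
Let $n\ge3$, $2\le k\le n$ and $\kappa\ge0$.
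\begin{enumerate}
\item[(i)] If $c_0\ge0$ and $(\kappa,c_0)\ne(0,0)$, every solution of \eqref{main} has the form
\begin{equation}\label{std}
u(x)=\big(a|x-\bar x|^2+\hat a\big)^{-\frac{n-2}2},\qquad a>0,\quad \hat a\ge0,\quad \bar x\in\R^n,
\end{equation}
where $A_{g_u}=2a\hat a I$ and $h_{g_u}=-2a\bar x_n$ are determined by $\kappa$ and $c_0$. In particular, if $\kappa=0$, then $\hat a=0$, $\bar x_n<0$, and $g_u$ is the flat metric of a ball.
\item[(ii)] If $\kappa=c_0=0$, every solution of \eqref{main} is constant.
\item[(iii)] If $\kappa=0$ and $c_0<0$, then \eqref{main} has no solution.
\end{enumerate}
\end{thm}

It does not hold in the remaining case.

\begin{thm}\label{thm2}
Let $n\ge3$, $2\le k\le n$ and $\kappa>0$. For every sufficiently large even integer $\ell$ there are $c_\ell<0$ and $\delta_\ell>0$ such that $\ell c_\ell$ tends to a negative constant and the following holds. Whenever $0<|c_0-c_\ell|<\delta_\ell$, problem \eqref{main} has a solution which is not of the form \eqref{std}. This solution comes from a $C^{2,\alpha}$ conformal metric on the closed unit ball, so that $|x|^{2-n}u(x/|x|^2)$ extends to a positive $C^2$ function near $0$.
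\end{thm}

Thus for $\kappa>0$ the condition $c_0\ge0$ cannot be relaxed to $c_0>-\varepsilon$ for any $\varepsilon>0$, even under the strongest hypothesis at infinity used in \cite{Wei}. We do not determine the exact set of negative $c_0$ for which the classification fails. In particular, we do not know whether it holds again when $c_0$ is very negative.

A M\"obius transformation turns Theorem \ref{thm1}(i) into the following statement.

\begin{cor}\label{cor}
Let $n\ge3$ and $2\le k\le n$. Let $g$ be a $C^2$ conformal metric on the closed unit ball, or on the closed unit ball with one boundary point removed. If $A_g\in\cG k$, $\sigma_k(A_g)=\kappa\ge0$ and $\B_k^g=c_0>0$, then $g$ has constant sectional curvature.
\end{cor}

We now compare these results with earlier work. When the boundary condition is constant mean curvature, the Liouville theorem for $\kappa>0$ holds for both signs of the constant. This is due to Li--Zhu \cite{LZhu} for $k=1$ and to Li--Li \cite{LL06} for $k\ge2$. Theorem \ref{thm2} shows that $\B_k$ behaves differently. Bifurcation was used by Case--Moreira--Wang \cite{CMW} to prove nonuniqueness for $\sigma_k=0$ on certain product manifolds. Our examples live on the ball and bifurcate from spherical caps.

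For $\kappa=0$ and $c_0>0$, the earlier results concern metrics that are smooth on the whole closed ball. Case--Wang \cite{CW} proved flatness under the pinching condition $\sup h_g\le(k+1)\inf h_g$. This condition was recently removed by Wu \cite{Wu} for $k=2$ and by X. Chen--Wei \cite{ChW} for $k\ge2$, the latter by an integral identity of Obata type. Theorem \ref{thm1} allows an arbitrary singularity at one boundary point and needs only $C^2$ regularity.

In Theorem \ref{thm1}, the case $\kappa>0$, $k\le n/2$ is the theorem of \cite{CLL}, of which we give a different proof. The case $c_0=0$ reduces by reflection to the theorems of Li--Li \cite{LL03} and Li \cite{Li09}. The new content is part (i) for $c_0>0$ when $\kappa=0$ or $k>n/2$, and part (iii). Part (iii) is false for $k=1$, as $u=1+x_n$ shows.

The proofs in \cite{Wei,CLL} use the strong maximum principle and the Hopf lemma, and neither is available when $\kappa=0$. We use instead a concavity property of $\B_k$. It shows that the quotient of two solutions satisfies a linear inequality in divergence form, which is uniformly elliptic along the boundary even when it degenerates inside. We then run the method of moving spheres \cite{LZhu,LZhang} on the boundary. For this we use a maximum principle on sets of small measure, in the spirit of \cite{BN,Ter}, and Moser's logarithmic test function \cite{Moser}.

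Section 2 contains the linear inequality. Section 3 proves Theorem \ref{thm1} for $c_0>0$, and Section 4 treats $c_0\le0$. Theorem \ref{thm2} is proved in Section 5. The results that we quote are stated in the Appendix.

\section{Preliminary}

Put $N=n-1$ and $w=u^{-\frac2{n-2}}$, so that $g=g_u=w^{-2}|dx|^2$. We also call $w$ a solution. A bar on a differential operator means that it acts along the boundary. We have
\[
A_g=A[w]:=w\nabla^2w-\tfrac12|\nabla w|^2I,\qquad h:=h_g=\pa_nw,
\]
and
\[
\AT=\bar A-\tfrac12h^2I,\qquad\text{where }\bar A:=w\bn{}^2w-\tfrac12|\bn w|^2I .
\]
For $f>0$, the corresponding quantities of the metric $f^{-2}g$ are
\begin{equation}\label{change}
f\nabla^2f-\tfrac12|\nabla f|^2I+f^2A_g,\qquad fh-f_\nu,\qquad f\bn{}^2f-\tfrac12|\bn f|^2I+f^2\bar A .
\end{equation}
In \eqref{change} derivatives are taken with respect to $g$, and $\nu$ is the outer unit normal. We write $B_r^+(x)=B_r(x)\cap\Rp$ and $D_r(x)=B_r(x)\cap\pa\Rp$, and omit $x$ when $x=0$.

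Let $T_{j-1}=\pa\sigma_j/\pa A$ be the Newton tensor. We use the following standard facts \cite{Gar,CNS}. The cone $\cG k$ is convex, and $\sigma_k^{1/k}$ is concave and nondecreasing on it. Adding a positive definite matrix maps $\cG k$ into $\Gamma_k^+$. The matrix $T_{k-1}$ is nonnegative on $\cG k$ and positive definite on $\Gamma_k^+$. If $A\in\cG k$, then $\AT\in\cG{k-1}$. Finally,
\begin{equation}\label{garding}
\langle T_{k-1}(A),A'\rangle\ge k\,\sigma_k(A)^{1-\frac1k}\sigma_k(A')^{\frac1k}\qquad\text{for }A,A'\in\cG k .
\end{equation}

The inequality $\tr A[w]\ge0$ means that $\Delta u\le0$. If in addition $h\ge0$, the even extension of $u$ is superharmonic in $\R^n$. Comparing it with a multiple of $|x-e_n|^{2-n}$, we get
\begin{equation}\label{growth}
w(x)\le\big(1+4|x-e_n|^2\big)\sup_{B_{1/2}(e_n)}w\qquad\text{if }\tr A[w]\ge0\text{ and }h\ge0 .
\end{equation}

\subsection{Concavity of $\B_k^g$}

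We claim that
\begin{equation}\label{integral}
\B_k^g=\B(\bar A,h):=\int_0^h\sigma_{k-1}\big(\bar A-\tfrac12t^2I\big)\,dt .
\end{equation}
This is an integrated form of the identity $\pa\B_k/\pa h=\sigma_{k-1}(\AT)$ of \cite{Wei}. To check it, insert $\tau=\frac12(h^2-t^2)$ in
\[
\sigma_{k-1}(\AT+\tau I)=\sum_{s=0}^{k-1}\binom{n-1-s}{k-1-s}\sigma_s(\AT)\tau^{k-1-s},
\]
and use $\int_0^h\tau^j\,dt=j!\,h^{2j+1}/(2j+1)!!$. The partial derivatives of $\B$ are
\[
S:=\frac{\pa\B}{\pa\bar A}=\int_0^hT_{k-2}\big(\bar A-\tfrac12t^2I\big)dt,\qquad b:=\frac{\pa\B}{\pa h}=\sigma_{k-1}(\AT).
\]

Since $\AT\in\cG{k-1}$, formula \eqref{Bk} shows that for every solution
\begin{equation}\label{sign}
\operatorname{sign}h=\operatorname{sign}c_0,\qquad |h|\le h_0:=\Big(\frac{(n-k)!\,(2k-1)!!}{(n-1)!}\,|c_0|\Big)^{\frac1{2k-1}} .
\end{equation}

\begin{lem}\label{concave}
The set $\mathcal K=\{(\bar A,h):h\ge0,\ \bar A-\frac12h^2I\in\cG{k-1}\}$ is convex, and $\B^{1/k}$ is concave on $\mathcal K$. At points of $\mathcal K$ with $h>0$, the matrix $S$ is positive definite.
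\end{lem}

\begin{proof}
The map $(\bar A,t)\mapsto\bar A-\frac12t^2I$ is concave for the order of symmetric matrices. Hence $\mathcal K$ is convex, and $G(\bar A,t)=\sigma_{k-1}(\bar A-\frac12t^2I)^{1/(k-1)}$ is concave on $\mathcal K$. It follows that
\[
\big\{(\bar A,h,t,z):(\bar A,h)\in\mathcal K,\ 0\le t\le h,\ z\in[0,G(\bar A,t)]^{k-1}\big\}
\]
is convex. Its slice over $(\bar A,h)$ has $k$-dimensional volume $\B(\bar A,h)$, so the Brunn--Minkowski inequality gives the concavity. The last assertion holds because $\bar A-\frac12t^2I\in\Gamma_{k-1}^+$ for $0\le t<h$.
\end{proof}

\subsection{A linear inequality for two solutions}

Fix $g=w^{-2}|dx|^2$ with $w\in C^2(\cRp)$, and put $T=T_{k-1}(A_g)$. Let $\int$ and $\oint$ denote integration over $\Rp$ and $\pa\Rp$ with respect to $g$. Define
\[
\E(f,\eta)=\int T(\nabla f,\nabla\eta)+\oint S(\bn f,\bn\eta).
\]
The next identity expresses the formal self-adjointness of the linearized problem; compare \cite{CW}.

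\begin{lem}\label{green}
Let $\eta$ be Lipschitz with compact support in $\cRp$, and let $f$ be $C^2$ near the support of $\eta$. Then
\[
-\E(f,\eta)=\int\eta\,\langle T,\nabla^2f\rangle+\oint\eta\,\big(\langle S,\bn{}^2f\rangle-bf_\nu\big).
\]
\end{lem}

\begin{proof}
Both sides are continuous in $w\in C^2$, so we may assume that $w$ is smooth. The tensor $A_g$ is Codazzi. By the same computation in $N$ variables, $\bar A$ is Codazzi on the boundary. Newton tensors of Codazzi tensors are divergence free, so
\[
\operatorname{div}T=0,\qquad\overline{\operatorname{div}}\,S=T_{k-2}(\AT)\bn h .
\]
On the boundary, the mixed entries $ww_{\alpha n}$ of $A[w]$ form the vector $\xi=\bn h$. Differentiating
\[
\sigma_k(A)=\sigma_k(\AT)+A_{nn}\sigma_{k-1}(\AT)-T_{k-2}(\AT)(\xi,\xi)
\]
with respect to $A_{nn}$ and $\xi$, and recalling that $\nu$ points in the direction $-e_n$, we find
\[
T(\nu,\nabla f)=bf_\nu+T_{k-2}(\AT)(\bn h,\bn f).
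\]
Now integrate by parts in both integrals of the statement. The terms containing $bf_\nu$ cancel, and so do the terms containing $\bn h$.
\end{proof}

\begin{lem}\label{linear}
Let $c_0>0$ and let $w$ solve \eqref{main}. Let $\tilde w$ satisfy the same equations in a relatively open set $\Omega\subset\cRp$. Then $\varphi=\tilde w/w-1$ satisfies
\begin{equation}\label{lin}
\E(\varphi,\eta)\le2k\kappa\int\varphi\eta+(2k-1)c_0\oint\varphi\eta
\end{equation}
for every Lipschitz function $\eta\ge0$ with compact support in $\Omega$.
\end{lem}

\begin{proof}
Let $f=\tilde w/w$. By \eqref{change} and \eqref{garding},
\[
f\langle T,\nabla^2f\rangle-\tfrac12|\nabla f|^2\tr T+k\kappa f^2\ge k\kappa .
\]
Hence
\[
\langle T,\nabla^2f\rangle\ge k\kappa(f^{-1}-f)\ge-2k\kappa\varphi .
\]
On the boundary, \eqref{change} and the homogeneity $\B(t^2\bar A,th)=t^{2k-1}\B(\bar A,h)$ show that the point
\[
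\Big(\bar A+\frac{\bn{}^2f}f-\frac{|\bn f|^2}{2f^2}I,\ h-\frac{f_\nu}f\Big)
\]
lies in $\mathcal K$, and that $\B=c_0f^{1-2k}$ there. By Lemma \ref{concave}, $\B^{1/k}$ lies below its tangent plane at $(\bar A,h)$. Since $\tr S>0$, this gives
\[
\langle S,\bn{}^2f\rangle-bf_\nu\ge kc_0\big(f^{\frac1k-1}-f\big)\ge-(2k-1)c_0\varphi ,
\]
where the last step uses the convexity of $f^{\frac1k-1}$. Lemma \ref{green} completes the proof.
\end{proof}

\section{Liouville Theorem for positive boundary curvature}

In this section $\kappa\ge0$, $c_0>0$, and $w$ is a solution of \eqref{main}. For $x\in\pa\Rp$ and $\lambda>0$ put
\[
w_{x,\lambda}(y)=\frac{|y-x|^2}{\lambda^2}\,w\Big(x+\frac{\lambda^2(y-x)}{|y-x|^2}\Big),\qquad\varphi_\lambda=\frac{w_{x,\lambda}}w-1 .
\]
By conformal invariance, $w_{x,\lambda}$ satisfies \eqref{main} away from $x$. The function $\varphi_\lambda$ vanishes on $\pa B_\lambda(x)$, and by \eqref{growth} it is bounded near $x$. The coefficients in \eqref{lin} depend only on $w$. Thus on compact sets $T$ and $S$ are bounded and $S$ is uniformly positive definite. If $\kappa>0$, then $T$ is uniformly positive definite on compact sets as well.

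Statements about $\varphi_\lambda$ are understood away from $x$. We write $\varphi_\lambda=\varphi_\lambda^+-\varphi_\lambda^-$ for its decomposition into positive and negative parts. Using Lebesgue measure in dimensions $N$ and $n$, define
\[
m(\lambda)=\big|\{\varphi_\lambda>0\}\cap D_\lambda(x)\big|+\kappa\,\big|\{\varphi_\lambda>0\}\cap B^+_\lambda(x)\big| .
\]
When $\kappa=0$, this quantity involves only boundary values.

\begin{lem}\label{small}
For $x\in\pa\Rp$ and $R>0$ there is $\delta>0$ with the following property. If $\lambda\le R$ and $m(\lambda)\le\delta$, then $m(\lambda)=0$ and $T\nabla\varphi_\lambda^+=0$ a.e.\ in $B_\lambda^+(x)$.
\end{lem}

\begin{proof}
Since $N\ge2$, there are logarithmic cut-off functions $0\le\zeta_j\le1$ which vanish near $x$, equal $1$ outside $B_{1/j}(x)$, and satisfy $\E(\zeta_j,\zeta_j)\to0$. Let $\psi_j=\zeta_j\varphi_\lambda^+$ in $\overline{B_\lambda^+(x)}$ and $\psi_j=0$ elsewhere. Take $\eta=\zeta_j\psi_j$ in \eqref{lin}. As $\varphi_\lambda$ is bounded, we obtain
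\[
\E(\psi_j,\psi_j)\le2k\kappa\int\psi_j^2+(2k-1)c_0\oint\psi_j^2+o(1).
\]
Apply the Faber--Krahn inequality in $\R^N$, and also in $\R^n$ after even reflection if $\kappa>0$. It gives
\[
\kappa\int\psi_j^2+\oint\psi_j^2\le C\big(m(\lambda)^{\frac2n}+m(\lambda)^{\frac2N}\big)\E(\psi_j,\psi_j),
\]
where $C$ depends only on $w$, $x$ and $R$. If $\delta$ is small, it follows that $\E(\psi_j,\psi_j)\to0$, and then that $\kappa\int\psi_j^2+\oint\psi_j^2\to0$. Both conclusions follow, because $T\ge0$.
\end{proof}

The next lemma takes the place of the strong maximum principle.

\begin{lem}\label{alt}
Suppose that $m(\lambda)=0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\varphi_\lambda<0$ a.e.\ in $D_\lambda(x)$ and, if $\kappa>0$, a.e.\ in $B_\lambda^+(x)$.
\item[(b)] $\varphi_\lambda\equiv0$ in $D_\lambda(x)$ and, if $\kappa>0$, in $B_\lambda^+(x)$.
\end{enumerate}
\end{lem}

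\begin{proof}
Let $\Omega=(B_\lambda^+(x)\cup D_\lambda(x))\setminus\{x\}$, and let $\eta\ge0$ be Lipschitz with compact support in $\Omega$. By Lemma \ref{small}, $\E(\varphi_\lambda^+,\eta)=0$. The right side of \eqref{lin} is nonpositive, so $\E(\varphi_\lambda^-,\eta)\ge0$.

Take $\eta=\zeta^2/(\varphi_\lambda^-+\varepsilon)$, where $\zeta$ is a cut-off function supported in $\Omega$, and put $v_\varepsilon=\log(1+\varphi_\lambda^-/\varepsilon)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{log}
\int\zeta^2T(\nabla v_\varepsilon,\nabla v_\varepsilon)+\oint\zeta^2S(\bn v_\varepsilon,\bn v_\varepsilon)\le4\E(\zeta,\zeta).
\end{equation}
The function $v_\varepsilon$ vanishes on $Z=\{\varphi_\lambda^-=0\}$, and it tends to $+\infty$ elsewhere as $\varepsilon\to0$.

Suppose that (a) fails. If $\kappa=0$, then $Z$ has positive measure in the connected set $D_\lambda(x)\setminus\{x\}$. By \eqref{log} and the Poincar\'e inequality, $v_\varepsilon$ is bounded in $L^2_{loc}$ of this set. Hence $Z$ contains the whole set, and (b) holds.

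If $\kappa>0$, then \eqref{log} bounds $\nabla v_\varepsilon$ in $L^2_{loc}(\Omega)$, and $Z$ has positive measure in $B_\lambda^+(x)$ or in $D_\lambda(x)$. The Poincar\'e and trace inequalities bound $v_\varepsilon$ in $L^2_{loc}(\Omega)$, and again (b) holds.
\end{proof}

Define
\[
\bar\lambda(x)=\sup\{\mu>0:m(\lambda)=0\text{ for all }0<\lambda<\mu\}.
\]
Since $m(\lambda)\to0$ as $\lambda\to0$, Lemma \ref{small} shows that $\bar\lambda(x)>0$.

\begin{lem}\label{critical}
For every $x\in\pa\Rp$ we have $\bar\lambda(x)<\infty$ and $w_{x,\bar\lambda(x)}=w$ on $\pa\Rp\setminus\{x\}$. If $\kappa>0$, this equality also holds in $\Rp$.
\end{lem}

\begin{proof}
\emph{Step 1: the equality holds whenever $\bar\lambda=\bar\lambda(x)<\infty$.} By continuity, $m(\bar\lambda)=0$. Suppose that case (a) of Lemma \ref{alt} holds at $\bar\lambda$. Since $\varphi_\lambda\to\varphi_{\bar\lambda}$ pointwise, dominated convergence gives $m(\lambda)\to0$ as $\lambda\downarrow\bar\lambda$. By Lemma \ref{small}, $m(\lambda)=0$ for $\lambda$ slightly larger than $\bar\lambda$, a contradiction. So case (b) holds. The equality extends to the exterior of $B_{\bar\lambda}(x)$ because the inversion is an involution. In particular,
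\begin{equation}\label{limit}
\lim_{y\in\pa\Rp,\ |y|\to\infty}|y|^{-2}w(y)=\bar\lambda(x)^{-2}w(x)>0 .
\end{equation}

\emph{Step 2: $\bar\lambda(x)<\infty$.} Suppose that $\bar\lambda(x)=\infty$ for some $x$. Then $w\le w_{x,\lambda}$ on $\pa\Rp\setminus D_\lambda(x)$ for all $\lambda$, so $w(y)=o(|y|^2)$ on $\pa\Rp$. By \eqref{limit}, $\bar\lambda\equiv\infty$.

Given $y\in\pa\Rp$ and a tangential unit vector $e$, take the center $x=y-\lambda e$. Since $\varphi_\lambda\le0$ in $D_\lambda(x)$ and $\varphi_\lambda(y)=0$, we have $\pa_e\varphi_\lambda(y)\ge0$. This says that $\pa_ew(y)\le w(y)/\lambda$. Letting $\lambda\to\infty$, we see that $w$ is constant on $\pa\Rp$. But then $\tr\AT=-Nh^2/2<0$, which contradicts $\AT\in\cG{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $c_0>0$]
Apply Lemma \ref{calculus} to $1/w$ on $\pa\Rp$. By Lemma \ref{critical}, there are $a>0$ and $Q\in\Rp$ such that $w(y)=a|y-Q|^2$ on $\pa\Rp$. By \eqref{limit}, $\bar\lambda(x)=|x-Q|$.

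Choose a M\"obius map from $B_1$ onto $\Rp$ which sends $0$ to $Q$, and let $P\in\pa B_1$ be the preimage of $\infty$. The metric becomes $W^{-2}|dz|^2$, where $W\in C^2(\overline{B_1}\setminus\{P\})$ is constant on $\pa B_1\setminus\{P\}$. It suffices to show that $W=a_1|z|^2+a_2$ with constants $a_1,a_2$. Indeed, $g$ then has constant curvature, so $\nabla^2w$ is a constant multiple of $I$, and the boundary values give \eqref{std}.

\emph{Case 1: $\kappa>0$.} The spheres $\pa B_{\bar\lambda(x)}(x)$ correspond to the hyperplanes through $0$ which do not contain $P$. By Lemma \ref{critical}, $W$ is invariant under the reflections in these hyperplanes. By continuity, $W$ is radial.

With $r=|z|$, the tangential and radial eigenvalues of $A[W]$ are $\mu=WW'/r-W'^2/2$ and $\mu_r=WW''-W'^2/2$. They satisfy
\[
\mu'=(\mu_r-\mu)\Big(\frac1r-\frac{W'}W\Big),\qquad\mu^k+\frac kn\mu^{k-1}(\mu_r-\mu)=\mu(0)^k>0 .
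\]
Hence $(\mu^k-\mu(0)^k)(r/W)^n$ is constant, and it vanishes at $r=0$. Thus $\mu\equiv\mu(0)\equiv\mu_r$. This means that $W''=W'/r$, as required.

\emph{Case 2: $\kappa=0$.} After multiplying $W$ by a constant, which only changes the positive number $c_0$, we have $W=1$ on $\pa B_1\setminus\{P\}$. The function $U=W^{-\frac{n-2}2}$ is positive and superharmonic. The minimum principle for $U+\varepsilon|z-P|^{2-n}$ gives $U\ge1$. Since $h=W-\pa_rW>0$,
\begin{equation}\label{flux}
-\pa_rU\le\frac{n-2}2\qquad\text{on }\pa B_1\setminus\{P\}.
\end{equation}

We claim that $U(z)\to1$ as $z\to P$. Otherwise there are $\delta>0$ and $z_j\to P$ in $B_1$ with $U(z_j)\ge1+2\delta$. Let $d_j=1-|z_j|$. By Lemma \ref{visc}(c), $U\ge1+\delta$ in $B_{\theta d_j}(z_j)$, with $\theta\in(0,\frac12)$ independent of $j$. Let $G_j=|z-z_j|^{2-n}+O(1)$ be the Green function of $B_1$ with pole $z_j$. The minimum principle gives
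\[
U-1\ge\delta(\theta d_j)^{n-2}G_j\qquad\text{in }B_1\setminus B_{\theta d_j}(z_j).
\]
Choose $\xi_j\in\pa B_1\setminus\{P\}$ with $|\xi_j-z_j|\le2d_j$. Both sides vanish at $\xi_j$, so
\[
-\pa_rU(\xi_j)\ge\delta(\theta d_j)^{n-2}(n-2)\frac{1-|z_j|^2}{|\xi_j-z_j|^n}\ge\frac1{Cd_j}\to\infty .
\]
This contradicts \eqref{flux} and proves the claim.

Thus $W$ is continuous on $\overline{B_1}$ and equals $1$ on $\pa B_1$. The constant $1$ also solves $A[\,\cdot\,]\in\pa\Gamma_k^+$, so Lemma \ref{visc}(a) gives $W\equiv1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

If $c_0=0$, then $h=0$ by \eqref{sign}, and the even extension of $w$ is a $C^2$ solution in $\R^n$. For $\kappa>0$ we apply Lemma \ref{entire}. For $\kappa=0$ we let $R\to\infty$ in Lemma \ref{visc}(c) and find that $w$ is constant.

It remains to prove (iii). In the rest of this section $\kappa=0$ and $c_0<0$, and the constants depend only on $n$, $k$ and $c_0$. By \eqref{sign}, $-h_0\le h<0$. If $w$ is a solution, so is $\lambda^{-1}w(\xi+\lambda x)$ for any $\xi\in\pa\Rp$ and $\lambda>0$.

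For $\xi\in\pa\Rp$ we use the auxiliary function
\[
\hat w=w+h_0|x-\xi+e_n|^2 .
\]
The function $|p|^2/w$ is subadditive in $(w,p)$, so $A[w_1+w_2]/(w_1+w_2)\ge A[w_1]/w_1+A[w_2]/w_2$. The added term defines a flat metric. Hence
\begin{equation}\label{what}
A[\hat w]\in\cG k\quad\text{in }\cRp,\qquad\pa_n\hat w>0\quad\text{on }\pa\Rp .
\end{equation}

\begin{lem}\label{height}
There is $\gamma>0$ such that every solution satisfies $w\ge\gamma x_n$.
\end{lem}

\begin{proof}
By \eqref{integral} and Maclaurin's inequality,
\[
|c_0|\le h_0\,\sigma_{k-1}(\bar A)\le h_0\binom N{k-1}\Big(\frac{\tr\bar A}N\Big)^{k-1}.
\]
Hence $w\overline\Delta w\ge\tr\bar A\ge\gamma_0$ on $\pa\Rp$ for some $\gamma_0>0$. If $L=\sup_{D_1}w$, then $\overline\Delta w\ge\gamma_0/L$ in $D_1$, and the maximum principle gives $L\ge\gamma_0/(2NL)$. Thus
\begin{equation}\label{lower}
\sup_{D_1}w\ge\sqrt{\gamma_0/(2N)} .
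\end{equation}

If the lemma is false, rescaling produces solutions $w_j$ with $w_j(e_n)\to0$. By Lemma \ref{visc}(c), $w_j\to0$ locally uniformly in $\Rp$. By \eqref{what}, we may apply \eqref{growth} to $\hat w_j$ with $\xi=0$. This bounds $w_j$ uniformly in $B_2^+$, so $w_j\to0$ in $L^1(B_2^+)$.

Now $\Delta w_j\ge0$ because $\tr A[w_j]\ge0$, and $\pa_n(w_j+h_0x_n)\ge0$ on the boundary. So the even extension of $w_j+h_0x_n$ is subharmonic. The mean value inequality gives, for every $0<r<1$,
\[
\sup_{D_1}w_j\le Cr^{-n}\|w_j\|_{L^1(B_2^+)}+h_0r .
\]
Hence $\sup_{D_1}w_j\to0$, contrary to \eqref{lower}.
\end{proof}

\begin{lem}\label{harnack}
If $\xi\in\pa\Rp$ and a solution satisfies $w\ge\frac12$ in $B_2^+(\xi)$, then
\[
\sup_{B_1^+(\xi)}w\le C\inf_{B_1^+(\xi)}w .
\]
\end{lem}

\begin{proof}
Extend $w$ and $\hat w$ evenly to $\overline{B_2(\xi)}$. There $w\le\hat w\le Kw$ with $K=1+18h_0$. Since $\pa_n\hat w>0$, no $C^2$ function touches $\hat w$ from above on $\{x_n=0\}$. Since $\pa_nw<0$, none touches $w$ from below there. Thus $\hat w$ is a viscosity subsolution and $Kw$ is a viscosity supersolution of $A[\,\cdot\,]\in\pa\Gamma_k^+$.

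Let $H$ be harmonic in $B_2(\xi)$ with boundary values $\hat w^{-\frac{n-2}2}$. Then $v=H^{-\frac2{n-2}}$ satisfies $\tr A[v]=0$, so it is a supersolution with the same boundary values as $\hat w$. By Lemma \ref{visc}(a) and (b), there is a viscosity solution $\tilde w$ with these boundary values, and
\[
w\le\hat w\le\tilde w\le Kw .
\]
Now apply Lemma \ref{visc}(c) to $\tilde w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Suppose that a solution exists. We touch it from below, near an almost minimum point, by a function with $A\in\Gamma_k^+$. All constants are independent of the large parameter $j$.

\emph{Step 1: normalization.} The function $w(x)+|x|/j$ attains its minimum over $\cRp$. Rescale by the value of $w$ at a minimum point. We get a solution, still called $w$, and a point $x_j\in\cRp$ such that
\[
w(x_j)=1,\qquad w(x)\ge1-|x-x_j|/j .
\]
In particular, $w\ge\frac12$ within distance $j/2$ of $x_j$. Let $\Omega_j=\overline{B_{j/4}(x_j)}\cap\cRp$. Use Lemma \ref{harnack} near the boundary and Lemma \ref{visc}(c) away from it. For each $L>0$ we obtain $C(L)\ge1$ such that, for $j\ge4(L+3)$,
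\begin{equation}\label{chain}
w(y)\le C(L)w(x)\qquad\text{if }x\in\Omega_j,\ y\in\cRp,\ |y-x|\le L .
\end{equation}

\emph{Step 2: the barrier.} Fix $R\ge2$ with $\gamma R\ge8C(2)$. Fix $0\le\chi\in C_c^\infty(\Rp)$ with $\chi=1$ on $\{|y'|\le1,\ 1\le y_n\le R\}$. Define
\[
v(x)=\int_{\Rp}w(x+y)\chi(y)\,dy,\qquad\theta(x)=2\int_{\Rp}|\nabla\sqrt w|^2(x+y)\chi(y)\,dy .
\]
Since $\cG k$ is a convex cone,
\begin{equation}\label{mollified}
\nabla^2v-\theta I=\int_{\Rp}\frac{A[w]}w(x+y)\chi(y)\,dy\in\cG k .
\end{equation}
Putting the derivative on $\chi$ and using \eqref{chain}, we have $v+|\nabla v|\le C_1w$ in $\Omega_j$. By Lemma \ref{height}, the function $V=v+2C_1x_n$ satisfies $0\le V\le C_2w$ in $\Omega_j$.

We claim that
\begin{equation}\label{strict}
\theta(x)\ge\theta_0:=\frac{2|D_1|}{R-1}\qquad\text{if }x\in\Omega_j\text{ and }w(x)\le2 .
\end{equation}
Indeed, let $|y'|\le1$. Then $w(x+(y',1))\le2C(2)$ by \eqref{chain}, and $w(x+(y',R))\ge8C(2)$ by Lemma \ref{height}. So $\sqrt w$ increases by at least $1$ along the segment joining these two points. The Cauchy--Schwarz inequality on each such segment gives \eqref{strict}.

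\emph{Step 3: the contradiction.} Fix $\varepsilon>0$ with $\varepsilon C_2\le\frac12$ and $16C_1^2\varepsilon<\theta_0$. Let $y$ be a minimum point in $\Omega_j$ of
\[
\Phi=w-\varepsilon V+32j^{-2}|x-x_j|^2 .
\]
We have $\Phi(x_j)\le1$ and $\Phi\ge\frac12w+32j^{-2}|x-x_j|^2$. Hence $|y-x_j|<j/4$ and $\frac12\le w(y)\le2$. In particular, $|\nabla v(y)|\le2C_1$.

If $y_n=0$, then $\pa_n\Phi(y)\le h(y)<0$, which is impossible at a minimum. So $y$ is an interior point, and at $y$ we have
\[
|\nabla w|\le4C_1\varepsilon+16j^{-1},\qquad\nabla^2w\ge\varepsilon\nabla^2v-64j^{-2}I .
\]
Together with \eqref{strict}, this gives at $y$
\[
\frac{A[w]}w\ge\varepsilon(\nabla^2v-\theta I)+\big(\varepsilon\theta_0-64j^{-2}-(4C_1\varepsilon+16j^{-1})^2\big)I .
\]
The last coefficient is positive for large $j$. By \eqref{mollified}, $A[w](y)\in\Gamma_k^+$. This contradicts $\sigma_k(A[w])=0$.
\end{proof}

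\section{Proof of Theorem \ref{thm2}}

By scaling we may assume that $\kappa=2^{-k}\binom nk$. This is the value for the unit sphere $(\mathbb S^n,g_0)$, on which $A=\frac12I$. Let $\Omega_r\subset\mathbb S^n$ be the cap of radius $r\in(\frac\pi2,\pi)$, with polar coordinates $(\rho,\omega)\in[0,r]\times\mathbb S^N$. In this section derivatives and integrals are taken on $\Omega_r$ and $\pa\Omega_r$ with respect to $g_0$.

Put $s=\sin r$. The boundary of $\Omega_r$ has $h=\cot r<0$ and $\bar A=\frac1{2s^2}I=\frac12(1+h^2)I$. By \eqref{integral}, its $\B_k$-curvature is
\[
c(r)=b\int_0^h(1+h^2-t^2)^{k-1}dt,\qquad b=2^{1-k}\binom N{k-1}.
\]
The function $c(r)$ is negative and strictly decreasing. We also put
\[
\beta=\frac{2(k-1)}{n-1},\qquad\beta'=\frac{2(k-2)}{n-2},\qquad a_1(r)=\beta\int_0^{-h}(1+h^2-t^2)^{k-2}dt>0 .
\]
Note that $0\le\beta'\le\beta$, since $k\le n$. On the cap, $T=bI$ and $S=-a_1bI$. The negative sign of $S$ is the source of the bifurcation.

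Identify $\Omega_r$ with $\overline{B_1}$ by stereographic projection and a dilation. Fix $\alpha\in(0,1)$. Let $\mathcal X\subset C^{2,\alpha}(\overline{B_1})$ and $\mathcal Y\subset C^\alpha(\overline{B_1})\times C^\alpha(\pa B_1)$ be the subspaces invariant under $O(n-1)\times O(1)$. For small $\varphi\in\mathcal X$ and $g=(1+\varphi)^{-2}g_0$, define
\[
F(r,\varphi)=b^{-1}\big(\sigma_k(A_g)-\kappa,\ \B_k^g-c(r)\big)\in\mathcal Y .
\]
This map is smooth, and $F(r,0)=0$. By \eqref{change},
\begin{equation}\label{expand}
A_g=\tfrac12I+H+\varphi H-pI,\quad\bar A_g=\tfrac1{2s^2}I+\bar H+\varphi\bar H-\bar pI,\quad h_g=h+\zeta,
\end{equation}
where
\begin{gather*}
H=\nabla^2\varphi+\varphi I,\qquad p=\tfrac12(|\nabla\varphi|^2+\varphi^2),\qquad\zeta=h\varphi-\varphi_\nu,\\
\bar H=\bn{}^2\varphi+s^{-2}\varphi I,\qquad\bar p=\tfrac12(|\bn\varphi|^2+s^{-2}\varphi^2).
\end{gather*}
Therefore the linearization of $F(r,\cdot)$ at $0$ is
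\[
L_r\varphi=\big(\Delta\varphi+n\varphi,\ -a_1(\overline\Delta\varphi+Ns^{-2}\varphi)+h\varphi-\varphi_\nu\big).
\]
By Schauder theory, $\varphi\mapsto(\Delta\varphi,-a_1(\overline\Delta\varphi-\varphi))$ is an isomorphism from $\mathcal X$ onto $\mathcal Y$: one solves first on the boundary and then inside. The operator $L_r$ differs from it by a compact operator, so $L_r$ is Fredholm of index $0$.

Let $Y_j$ be the zonal spherical harmonic of degree $j$ on $\mathbb S^N$. Put $\lambda_j=j(j+n-2)$ and $\mu_j=\lambda_j-N$. The regular solutions of $\Delta\varphi+n\varphi=0$ of degree $j$ are the multiples of $f_j(\rho)Y_j$, where
\begin{equation}\label{ode}
f_j''+N\cot\rho\,f_j'+(n-\lambda_j\sin^{-2}\rho)f_j=0,\qquad f_j\sim\rho^j\ \text{ as }\rho\to0 .
\end{equation}

\begin{lem}\label{kernel}
For every large even $\ell$ there is $r_\ell=\frac\pi2+\frac1{\beta\ell}+O(\ell^{-2})$ such that the following hold at $r=r_\ell$.
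\begin{enumerate}
\item[(a)] The kernel of $L_r$ is spanned by $\varphi_\ell=f_\ell(\rho)Y_\ell/f_\ell(r)$.
\item[(b)] The range of $L_r$ is the kernel of $\Pi(F_1,F_2)=\int\varphi_\ell F_1+\oint\varphi_\ell F_2$.
\item[(c)] $\Pi((\pa_rL_r)\varphi_\ell)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge2$, the function $y_j=\sin\rho\,f_j'/f_j$ satisfies $y_j(0)=j$ and
\begin{equation}\label{riccati}
\sin\rho\;y_j'=\lambda_j-y_j^2-(n-2)\cos\rho\;y_j-n\sin^2\rho .
\end{equation}
The right side is at least $2j-3>0$ when $y_j=j-1$, and it is negative when $y_j=j+n-1$. Hence
\begin{equation}\label{ybound}
j-1<y_j<j+n-1\qquad\text{on }(0,\pi).
\end{equation}
In particular, $f_j$ is positive and increasing. Comparison in \eqref{riccati} also gives $y_j<y_{j+1}$. Now
\begin{equation}\label{Theta}
L_r\Big(\frac{f_jY_j}{f_j(r)}\Big)=(0,\Theta_j(r)Y_j),\qquad\Theta_j(r)=\frac{a_1\mu_j}{s^2}-\frac{y_j(r)-\cos r}s .
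\end{equation}

Let $r=\frac\pi2+\frac t\ell$ with $0<t\le2/\beta$. Then $a_1=\beta t/\ell+O(\ell^{-2})$ and $a_1'=\beta+O(\ell^{-1})$. By \eqref{riccati} and \eqref{ybound}, $y_\ell=\ell+O(1)$ and $y_\ell'=O(\ell)$. So
\[
\Theta_\ell(r)=(\beta t-1)\ell+O(1),\qquad\Theta_\ell'(r)=\beta\ell^2+O(\ell).
\]
Thus $\Theta_\ell$ has a simple zero $r_\ell$ of the stated form.

We check that no other mode lies in the kernel. By \eqref{ode}, the function $q_j=f_j/\sin\rho$ satisfies $(\sin^{n+1}\rho\;q_j')'=\mu_j\sin^{n-1}\rho\;q_j$. Therefore, for $j\ge2$,
\[
\frac{s^2\Theta_j(r)}{\mu_j}=a_1-s^{1-n}\int_0^r\sin^{n-1}\rho\;\frac{q_j(\rho)}{q_j(r)}\,d\rho .
\]
Since $y_j$ increases with $j$, the quotient $q_j(\rho)/q_j(r)$ is strictly decreasing in $j$ for $0<\rho<r$. So $\Theta_j(r_\ell)\ne0$ for all $j\ge2$ with $j\ne\ell$. For $j=0$ we have $f_0=\cos\rho$, and the boundary component of $L_rf_0$ is $(1-Na_1h)/s>0$. Functions in $\mathcal X$ contain only zonal harmonics of even degree. This proves (a).

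Green's formula gives $\Pi\circ L_r=0$. As the index is $0$, (b) follows. Finally, differentiate \eqref{Theta} with respect to $r$ and apply $\Pi$. This gives $\Pi((\pa_rL_r)\varphi_\ell)=\Theta_\ell'(r_\ell)\oint Y_\ell^2\ne0$, which is (c).
\end{proof}

Write $F(r_\ell,t\varphi_\ell)=t^2(Q_1,Q_2)+O(t^3)$. The next lemma shows that the bifurcation is transcritical.

\begin{lem}\label{cubic}
For every large even $\ell$, $\Pi(Q_1,Q_2)\ne0$.
\end{lem}

\begin{proof}
Write $\varphi=\varphi_\ell=f(\rho)Y$, where $Y=Y_\ell$ and $f(r)=1$, and put $J=\oint Y^3$. We take $Y$ to be the Gegenbauer polynomial $C_\ell^{(n-2)/2}(\omega_n)$. By Dougall's linearization formula \cite[Theorem 6.8.2]{AAR}, $Y^2$ is a combination of $Y_0,Y_2,\dots,Y_{2\ell}$ with positive coefficients. Since $\ell$ is even, $J>0$.

We use \eqref{expand}, \eqref{integral} and $\tr H=0$, together with the expansion
\[
\sigma_j(\tau I+Z)=\sum_i\binom{d-i}{j-i}\tau^{j-i}\sigma_i(Z)
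\]
for $d\times d$ matrices. The result is
\begin{align*}
Q_1&=-np-\tfrac12\beta|H|^2,\\
Q_2&=\beta\zeta\tr\bar H+a_2\sigma_2(\bar H)-a_1(Y\tr\bar H-N\bar p)-\tfrac12N\beta h\zeta^2,
\end{align*}
where $a_2=\beta\beta'\int_0^h(1+h^2-t^2)^{k-3}dt$. At $r=r_\ell$ we have
\[
a_1=O(\ell^{-1}),\quad h=O(\ell^{-1}),\quad a_2=-\frac{\beta'}\ell+O(\ell^{-2}),
\]
and, by \eqref{ybound} and \eqref{ode},
\[
f'(r)=\ell+O(1),\qquad f''(r)=\ell^2+O(\ell).
\]

\emph{The boundary term.} Let $\lambda=\lambda_\ell/s^2=\ell^2+O(\ell)$, so that $\overline\Delta Y=-\lambda Y$. Integration by parts and Bochner's formula give
\[
\oint Y|\bn Y|^2=\frac\lambda2J,\qquad\oint Y|\bn{}^2Y|^2=\Big(\frac{\lambda^2}4-\frac{(N-1)\lambda}{2s^2}\Big)J .
\]
Hence $\oint Y\sigma_2(\bar H)=(\frac38\ell^4+O(\ell^3))J$. Moreover, $\zeta=-(\ell+O(1))Y$ and $\tr\bar H=-(\ell^2+O(\ell))Y$. The last two terms of $Q_2$ contribute only $O(\ell)J$, so
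\[
\oint YQ_2=\Big(\big(\beta-\tfrac38\beta'\big)\ell^3+O(\ell^2)\Big)J .
\]

\emph{The interior term.} Since $\Delta\varphi=-n\varphi$, Bochner's formula gives $\Delta p=|H|^2$. Integrating by parts,
\[
\int\varphi|H|^2=\oint(\varphi p_\nu-p\varphi_\nu)-n\int\varphi p,\qquad\int\varphi p=\frac14\oint\varphi^2\varphi_\nu+\frac{n+2}4\int\varphi^3 .
\]
As $0\le f\le1$, we have $\int\varphi^3=O(1)J$, and so $\int\varphi p=O(\ell)J$. Next,
\[
\int_{\mathbb S^N}Yp\,d\omega=P(\rho)\int_{\mathbb S^N}Y^3d\omega,\qquad P=\frac12\Big(f'^2+f^2+\frac{\lambda_\ell f^2}{2\sin^2\rho}\Big).
\]
We find $P(r)=\frac34\ell^2+O(\ell)$ and $P'(r)=\frac32\ell^3+O(\ell^2)$. Therefore
\[
\oint(\varphi p_\nu-p\varphi_\nu)=(P'-f'P)(r)\,J=\big(\tfrac34\ell^3+O(\ell^2)\big)J,
\]
and $\int\varphi Q_1=(-\frac38\beta\ell^3+O(\ell^2))J$.

Adding the two terms, we obtain
\[
\Pi(Q_1,Q_2)=\Big(\frac{5\beta-3\beta'}8\,\ell^3+O(\ell^2)\Big)J .
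\]
This is positive for large $\ell$, because $\beta'\le\beta$ and $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{kernel} and \ref{CR}, there is a smooth curve of zeros $(r(t),\varphi(t))$ of $F$ with $r(0)=r_\ell$ and $\varphi(t)=t\varphi_\ell+O(t^2)$. Apply $\Pi$ to the coefficient of $t^2$ in $F(r(t),\varphi(t))=0$. This gives
\[
r'(0)\,\Pi((\pa_rL_r)\varphi_\ell)+\Pi(Q_1,Q_2)=0 .
\]
By Lemma \ref{cubic}, $r'(0)\ne0$. Put
\[
c_\ell=c(r_\ell)=-\frac b{\beta\ell}+O(\ell^{-2}).
\]
Since $c$ is strictly monotone, every $c_0\ne c_\ell$ close to $c_\ell$ equals $c(r(t))$ for some small $t\ne0$. The corresponding metric has $\sigma_k=\kappa$ and $\B_k=c_0$. Its Schouten tensor is close to $\frac12I$, so it lies in $\Gamma_k^+$.

Write this metric as $W^{-2}|dz|^2$ on $\overline{B_1}$. If it had constant curvature, $\nabla^2W$ would be a constant multiple of $I$. Since $W$ is even, $W$ and hence $\varphi(t)$ would then be radial. This is false for small $t\ne0$. A M\"obius map from $\Rp$ onto $B_1$ now gives the required solution of \eqref{main}.
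\end{proof}

\section{Appendix}

We state here the known results used above.

\subsection{The degenerate equation}

Let $w$ be positive and continuous. It is a \emph{viscosity subsolution} of $A[w]\in\pa\Gamma_k^+$ if $A[\phi]\in\cG k$ wherever a $C^2$ function $\phi$ touches $w$ from above. It is a \emph{viscosity supersolution} if $A[\phi]\notin\Gamma_k^+$ wherever $\phi$ touches $w$ from below. It is a \emph{viscosity solution} if it is both.

Parts (a) and (b) below are the comparison principle and the Perron theorem of \cite[Section 1]{LNW}, applied to $\log w$. Part (c) is \cite[Theorem 1.5]{LN} combined with \cite[Theorem 1.1]{LNW}.

\begin{lem}[Li--Nguyen; Li--Nguyen--Wang]\label{visc}
Let $n\ge3$ and let $\Omega\subset\R^n$ be bounded and open. Let $w_1,w_2\in C(\overline\Omega)$ be a positive subsolution and a positive supersolution in $\Omega$, respectively.
\begin{enumerate}
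\item[(a)] If $w_1\le w_2$ on $\pa\Omega$, then $w_1\le w_2$ in $\Omega$.
\item[(b)] If $w_1=w_2$ on $\pa\Omega$, there is a viscosity solution $w\in C(\overline\Omega)$ with $w_1\le w\le w_2$.
\item[(c)] A positive viscosity solution $w$ in $B_R(z)$ is locally Lipschitz, and $|\nabla\log w|\le C(n,k)/R$ a.e.\ in $B_{R/2}(z)$.
\end{enumerate}
\end{lem}

\subsection{Other lemmas}

\begin{lem}[Li--Zhu \cite{LZhu}; Li--Zhang \cite{LZhang}]\label{calculus}
Let $f\in C^1(\R^N)$ be positive. Suppose that for each $x\in\R^N$ there is $\lambda(x)>0$ such that
\[
f(y)=\frac{\lambda(x)^2}{|y-x|^2}\,f\Big(x+\frac{\lambda(x)^2(y-x)}{|y-x|^2}\Big)\qquad\text{for all }y\ne x .
\]
Then $1/f(y)=a(|y-y_0|^2+d^2)$ for some $a,d>0$ and $y_0\in\R^N$.
\end{lem}

\begin{lem}[Li--Li \cite{LL03}]\label{entire}
Let $n\ge3$ and $1\le k\le n$. If $u\in C^2(\R^n)$ is positive, $A_{g_u}\in\Gamma_k^+$, and $\sigma_k(A_{g_u})$ is a positive constant, then $u$ has the form \eqref{std} with $\hat a>0$.
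\end{lem}

\begin{lem}[Crandall--Rabinowitz \cite{CR}]\label{CR}
Let $\mathcal X$ and $\mathcal Y$ be Banach spaces. Let $F$ be a smooth map from a neighborhood of $(r_0,0)\in\R\times\mathcal X$ to $\mathcal Y$ with $F(r,0)=0$, and put $L_r=D_\varphi F(r,0)$. Suppose that the kernel of $L_{r_0}$ is spanned by $\varphi_0\ne0$, that its range has codimension one, and that $(\pa_rL_r)|_{r=r_0}\varphi_0$ is not in this range. Then there is a smooth curve of zeros $(r(t),\varphi(t))$ of $F$ with $r(0)=r_0$ and $\varphi(t)=t\varphi_0+O(t^2)$.
\end{lem}

\end{document}
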